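\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fS}{\mathfrak{S}}
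\newcommand{\bk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wot}{\textsc{wot}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{The structure of nonself-adjoint $k$-graph algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the weak$^*$-closed algebra, and the weakly closed algebra, generated by an isometric representation of a single vertex $k$-graph has a canonical lower-triangular $2^k\times 2^k$ form. For $k=2$ this refines the $3\times 3$ form of Fuller and Yang, whose middle entry was not understood. The first diagonal entry is a von Neumann algebra and the next two are Hardy algebras of $W^*$-correspondences. For a Cuntz-type or rigid representation of an aperiodic graph the last entry, if nonzero, is the algebra of the left-regular representation. In the weakly closed case this last assertion is proved under a multiplicity condition. We also construct an analytic $2$-graph algebra with no wandering vectors, answering a question of Fuller and Yang.
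\end{abstract}

\maketitle

\section{Introduction}
\noindent Higher-rank graphs were defined by Kumjian and Pask \cite{KumPas} as a source of $C^*$-algebras. Their nonself-adjoint theory began with the work of Kribs and Power \cite{KriPow} on the algebra $\L_\Lambda$ generated by the left-regular representation of a $k$-graph $\Lambda$. When $\Lambda$ has one vertex, an isometric representation consists of $k$ row-isometries subject to commutation rules. Such representations have been studied by Davidson, Power and Yang \cite{DPYatom, DPYdiln, DYper} and by Fuller \cite{Ful, Ful2}.

For $k=1$ the weakly closed algebra of a representation is a free semigroup algebra, and its structure is known. Davidson, Katsoulis and Pitts \cite{DKP} proved that it has a lower-triangular $2\times2$ form whose diagonal entries are a von Neumann algebra and a copy of $\L_\Lambda$. For two or more generators, the second entry acts precisely on the absolutely continuous vectors, and its space is spanned by wandering vectors. This follows from the work of Davidson, Li and Pitts \cite{DLP}, Davidson and Yang \cite{DYac} and Kennedy \cite{Ken, Ken2}. The structure theorem has been extended to $W^*$-correspondences by Muhly and Solel \cite{MSac} and to directed graphs by Davidson, Dor-On and Li \cite{DDL}. All of these results are in rank one.

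For $k=2$, Fuller and Yang \cite{FY} obtained a lower-triangular $3\times 3$ form for the weakly closed algebra $\fS$ of a rigid Cuntz-type representation. Its first column is a left ideal of the von Neumann algebra $\fM$ generated by $\fS$. Its $(3,3)$-entry acts on the largest subspace where $\fS$ is analytic, that is, isomorphic to $\L_\Lambda$. They left the $(2,2)$-entry undetermined, and asked whether analyticity is tied to wandering vectors as it is in rank one.

In this paper we replace that decomposition by one indexed by the subsets of $\{1,\dots,k\}$. It exists for every isometric representation of every single vertex $k$-graph, and for both the weak$^*$ closure and the weak operator closure. For $k=2$ its diagonal entries are as follows:
\[
\fS=\begin{bmatrix}
P\fM P&0&0&0\\
*&H^\infty(F^{(1)})&0&0\\
*&0&H^\infty(F^{(2)})&0\\
*&*&*&\fS Q
\end{bmatrix}.
\]
Here $F^{(1)}$ and $F^{(2)}$ are explicit finitely generated $W^*$-correspondences. For a Cuntz-type or rigid representation of an aperiodic graph, the last entry of the weak$^*$-closed algebra is $\L_\Lambda$ or zero. The entries below the diagonal are identified as well. Section \ref{sec: prelim} fixes notation and recalls the background.

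In Section \ref{sec: analytic} we prove that an absolutely continuous representation of an aperiodic $k$-graph is completely isometric on $\L_\Lambda$. For a periodic graph with at least two edges of each colour, the same conclusion holds exactly when the representation is rigid. For $k=1$ this is the theorem of \cite{DYac}.

Section \ref{sec: structure} contains the main result, Theorem \ref{thm: main}. We attach a structure projection to each set of colours and show that these projections commute. We then identify the Hardy algebra entries. Finally we prove a theorem of F. and M. Riesz type: the vectors annihilated by all of the structure projections, for nonempty sets of colours, are absolutely continuous. For Cuntz-type representations our first column is the largest left ideal of $\fM$ contained in $\fS$. It can be nonzero when that of \cite{FY} is zero.

One point in the aperiodic rank two theory is not settled here. For the weak operator closure, we show that the last entry is the closure of an isometric copy of $\L_\Lambda$. We prove that it equals this copy unless the representation on $Q\H$ is a finite direct sum of irreducible representations and has no wandering vectors. We do not know whether equality always holds in that remaining case. The other three columns are not affected.

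In Section \ref{sec: wandering} we show that Kennedy's wandering vector theorem fails in rank two. There is a Cuntz-type representation of an aperiodic $2$-graph whose weakly closed algebra is analytic and which has no wandering vectors. The same construction answers the question in \cite{FY} about wandering vectors for atomic representations of type 1.

\section{Preliminaries and Notation}\label{sec: prelim}
\subsection{Single vertex $k$-graphs}
We write $\bN=\{0,1,2,\dots\}$, $\bk=\{1,\dots,k\}$ and $\one=(1,\dots,1)\in\bN^k$. The standard generators of $\bN^k$ are $e_1,\dots,e_k$. For $I\subseteq\bk$, $\bN^I$ is the set of elements of $\bN^k$ supported in $I$.

\begin{defn}
A \emph{single vertex $k$-graph} is a monoid $\Lambda$ with a homomorphism $d:\Lambda\to\bN^k$ such that each $\Lambda^p=d^{-1}(p)$ is finite and nonempty, and multiplication $\Lambda^p\times\Lambda^q\to\Lambda^{p+q}$ is bijective for all $p,q\in\bN^k$.
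\end{defn}

Such a monoid is cancellative, and we denote its identity by $\iota$. The elements of $\Lambda^{e_i}$ are the \emph{edges of colour $i$}, and $n_i$ is their number. We put
\[
\Lambda_I=d^{-1}(\bN^I),\qquad |\lambda|=\sum_i d_i(\lambda),\qquad c(\lambda)=|\Lambda^{d(\lambda)}|=\prod_i n_i^{d_i(\lambda)}.
\]
For $k=2$ these monoids are the semigroups $\bF_\theta^+$ of \cite{FY}.

An \emph{infinite path} is a sequence $\omega=(\omega_r)_{r\geq0}$ with $\omega_r\in\Lambda^{r\one}$ and $\omega_{r+1}\in\omega_r\Lambda$. The monoid acts on the compact space $\Lambda^\infty$ of infinite paths: $(\lambda\omega)_r$ is the initial segment of $\lambda\omega_r$ of degree $r\one$. For $p\in\bN^k$, every path factors uniquely as $\omega=\lambda\,\sigma^p(\omega)$ with $\lambda\in\Lambda^p$. The graph is \emph{aperiodic} if there is a path $\omega$ with $\sigma^p(\omega)\neq\sigma^q(\omega)$ for all $p\neq q$ \cite{KumPas}.

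\begin{lem}\label{lem: paths}
Let $\Lambda$ be a single vertex $k$-graph.
\begin{enumerate}
\item[(i)] There is a path $\omega$ such that $\alpha\omega\neq\beta\omega$ whenever $c(\alpha)\neq c(\beta)$.
\item[(ii)] If $\Lambda$ is aperiodic, there is a path $\omega$ such that $\alpha\omega\neq\beta\omega$ whenever $\alpha\neq\beta$. Moreover $n_i\geq2$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $m$ be the probability measure on $\Lambda^\infty$ with $m(\lambda\Lambda^\infty)=1/c(\lambda)$. Then $m(\lambda E)=m(E)/c(\lambda)$ for all Borel sets $E$. The closed set $E=\{\omega:\alpha\omega=\beta\omega\}$ satisfies $\alpha E=\beta E$, so it is null if $c(\alpha)\neq c(\beta)$. As $\Lambda$ is countable, almost every path will do.

(ii) Take $\omega$ as in the definition of aperiodicity and suppose that $\alpha\omega=\beta\omega$. Applying $\sigma^{d(\alpha)+d(\beta)}$ gives $d(\alpha)=d(\beta)$, and hence $\alpha=\beta$. If $e$ were the only edge of its colour, the relation $e\lambda=\lambda'e$ would define a permutation of each $\Lambda^{e_j}$. Some power $e^a$ with $a\geq1$ would then be central, giving $e^a\omega=\omega$, which is impossible.
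\end{proof}

\subsection{Representations and their algebras}
An \emph{isometric representation} of $\Lambda$ on $\H$ is a unital homomorphism $S:\Lambda\to B(\H)$ such that $S_\mu^*S_\nu=\delta_{\mu,\nu}1$ whenever $d(\mu)=d(\nu)$. It is of \emph{Cuntz-type} if also $\sum_{\mu\in\Lambda^p}S_\mu S_\mu^*=1$ for all $p$. A vector $x$ is \emph{wandering} if $\{S_\lambda x:\lambda\in\Lambda\}$ is an orthonormal family. Comparing initial segments of degree $r\one$ shows that in any isometric representation
\begin{equation}\label{eq: separate}
\alpha\omega\neq\beta\omega\quad\Longrightarrow\quad S_{\alpha\omega_r}^*S_{\beta\omega_r}=0\ \text{ for all large } r.
\end{equation}

Throughout, $\tau$ denotes either the weak$^*$ topology or the weak operator topology (\wot). We write $\fS$ for the $\tau$-closed span of $\{S_\lambda:\lambda\in\Lambda\}$ and $\fM$ for the von Neumann algebra it generates. For $D\subseteq\bN^k$, let $\fS(D)$ be the $\tau$-closed span of $\{S_\lambda:d(\lambda)\in D\}$. Square brackets denote the closed span of a set of vectors.

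Given $\lambda\in\Lambda$ and $\nu\in\Lambda^p$, we can write $\lambda\nu=\nu'\lambda'$ with $d(\nu')=p$ and $d(\lambda')=d(\lambda)$. Then $S_\mu^*S_\lambda S_\nu=\delta_{\mu,\nu'}S_{\lambda'}$ for $\mu\in\Lambda^p$. By linearity and continuity, for all $\mu,\nu\in\Lambda^p$ and $X\in\fS$,
\begin{equation}\label{eq: basic}
S_\mu^*\,\fS(D)\,S_\nu\subseteq\fS(D)\qquad\text{and}\qquad XS_\nu=\sum_{\mu\in\Lambda^p}S_\mu(S_\mu^*XS_\nu).
\end{equation}

The \emph{left-regular representation} acts on $\ell^2(\Lambda)$ by $L_\lambda\xi_\mu=\xi_{\lambda\mu}$. We write $\L=\L_\Lambda$ for its \wot-closed algebra. A \emph{polynomial} is a finite linear combination of the $L_\lambda$. Each $A\in\L$ is determined by its Fourier coefficients $a_\lambda=\la A\xi_\iota,\xi_\lambda\ra$. The gauge action $L_\lambda\mapsto z^{d(\lambda)}L_\lambda$ of $\bT^k$ is unitarily implemented, so the Fej\'er means $\Sigma_N$ are complete contractions of $\L$ into the polynomials, and $\Sigma_N(A)\to A$ weak$^*$ (see \cite{KriPow}).

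We also use de la Vall\'ee Poussin kernels. Let $v_N:\bN\to[0,1]$ equal $1$ on $[0,N]$, vanish on $[2N,\infty)$, and be linear in between. The maps $V_N$ and $V_N^{(i)}$ on $\L$ that multiply $a_\lambda$ by $v_N(|\lambda|)$ and by $v_N(d_i(\lambda))$, respectively, have norm at most $3$.

\begin{defn}
Let $S$ be an isometric representation, and define $\pi$ on polynomials by $\pi(L_\lambda)=S_\lambda$. We call $S$ \emph{completely contractive} if $\pi$ is completely contractive, and \emph{rigid} if $\pi$ is completely isometric.
\end{defn}

Complete contractivity passes to invariant subspaces. The next lemma is known (see \cite{DPYdiln}), and we include the short proof.

\begin{lem}\label{lem: cc}
Every Cuntz-type representation is completely contractive.
\end{lem}

\begin{proof}
Let $U$ be the regular representation of $\bZ^k$. The norm of a matrix of polynomials in the representation $S_\lambda\otimes U_{d(\lambda)}$ is the supremum of its norms in the representations $z^{d(\lambda)}S_\lambda$, $z\in\bT^k$. So it dominates the norm in $S$. By translation invariance it equals the norm on the invariant subspace $\H\otimes\ell^2(\bN^k)$. There the unitary $\xi_\lambda\otimes h\mapsto S_\lambda h\otimes\delta_{d(\lambda)}$ identifies the representation with a multiple of $L$.
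\end{proof}

\subsection{Hardy algebras}
Let $F$ be a $W^*$-correspondence over a von Neumann algebra $M$, and let $\rho$ be a faithful normal representation of $M$ on $\W$. Each element of $F^{\otimes l}$, where $F^{\otimes 0}=M$, acts as a creation operator on $\bigoplus_{l\geq0}F^{\otimes l}\otimes_\rho\W$. The weak$^*$-closed span of these operators is the \emph{Hardy algebra} $H^\infty(F)$ of Muhly and Solel \cite{MSHardy}. Up to completely isometric weak$^*$ homeomorphism it does not depend on $\rho$. For example, $H^\infty(\bC^n)$ is the algebra $\L_n$ of the left-regular representation of the free monoid $\bF_n^+$. We need two facts.
\begin{enumerate}
\item[(H1)] The $l$-th subdiagonal of an element of $H^\infty(F)$ is the creation operator of an element of $F^{\otimes l}$. The Ces\`aro means are completely contractive and converge weak$^*$ \cite[Section 2]{MSHardy}.
\item[(H2)] An isometric covariant representation of $(M,F)$ integrates to a completely contractive representation of the algebra of finite sums of creation operators \cite[Theorem 3.10]{MStensor}.
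\end{enumerate}

\section{Absolute Continuity and Analyticity}\label{sec: analytic}
\noindent The first of the following notions was introduced for free semigroups in \cite{DLP}. The second is taken from \cite{FY}.

\begin{defn}
An isometric representation $S$ is \emph{absolutely continuous} if $\pi$ extends to a weak$^*$ continuous, completely contractive homomorphism on $\L$, again denoted by $\pi$. The algebra $\fS$ is \emph{analytic} if, in addition, this extension is a complete isometry and a weak$^*$ homeomorphism of $\L$ onto $\fS$.
\end{defn}

Wandering vectors need not exist, as we shall see in Section \ref{sec: wandering}. The following lemma provides approximate ones. The estimate is uniform over the unit ball of $\L$, and this is what makes them useful. We let $S$ and $\pi$ act diagonally on the ampliation $\H^{(\infty)}$.

\begin{lem}\label{lem: approx}
Let $S$ be absolutely continuous on $\H\neq0$. Suppose that either
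\begin{enumerate}
\item[(a)] $\Lambda$ is aperiodic, or
\item[(b)] $n_i\geq2$ for all $i$ and $S$ is rigid.
\end{enumerate}
Then for every finite set $G\subseteq\Lambda$ and $\ep>0$ there is a unit vector $x$, in $\H$ in case \textup{(a)} and in $\H^{(\infty)}$ in case \textup{(b)}, such that
\[
|\la\pi(A)S_\beta x,S_\alpha x\ra-\la A\xi_\beta,\xi_\alpha\ra|\leq\ep\|A\|\qquad(A\in\L,\ \alpha,\beta\in G).
\]
\end{lem}

\begin{proof}
Choose $C$ so that $E=\{\lambda:c(\lambda)\leq C\}$ contains $G$. This set is finite because all $n_i\geq2$. Put $\delta=\ep/(|E|+4)$. We first find a unit vector $x_0$ with
\begin{equation}\label{eq: gram}
|\la S_\beta x_0,S_\alpha x_0\ra-\delta_{\alpha,\beta}|\leq\delta\qquad(\alpha,\beta\in E).
\end{equation}
In case (a), apply $S_{\omega_r}$ to any unit vector, where $\omega$ is given by Lemma \ref{lem: paths}(ii) and $r$ is large, and use \eqref{eq: separate}.

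In case (b), the Gram matrices $(\la S_\beta y,S_\alpha y\ra)_{\alpha,\beta\in E}$ of unit vectors $y\in\H^{(\infty)}$ form a convex set. If the identity matrix were not in its closure, there would be a Hermitian matrix $h$ with
\[
\sup_y\sum_{\alpha,\beta}h_{\alpha\beta}\la S_\beta y,S_\alpha y\ra<\operatorname{tr}h.
\]
Adding a multiple of the identity to $h$ changes both sides equally. So we may assume that $h_{\alpha\beta}=\sum_i\overline{b_{i\alpha}}b_{i\beta}$. The column $B$ with entries $\sum_\beta b_{i\beta}L_\beta$ then satisfies $\|\pi(B)\|^2<\operatorname{tr}h=\|B\xi_\iota\|^2\leq\|B\|^2$, contrary to rigidity. This gives $x_0$.

Now let $\mu\in\Lambda$ and $\alpha,\beta\in E$. Write $\alpha\mu=\mu'\alpha'$ and $\beta\mu=\mu''\beta'$ with $d(\mu')=d(\mu'')=d(\mu)$. Then $\alpha',\beta'\in E$ and
\[
\la S_{\beta\mu}x_0,S_{\alpha\mu}x_0\ra=\delta_{\mu',\mu''}\la S_{\beta'}x_0,S_{\alpha'}x_0\ra.
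\]
Since $(\mu',\alpha')=(\mu'',\beta')$ exactly when $\alpha=\beta$, the vector $S_\mu x_0$ also satisfies \eqref{eq: gram}. Furthermore, for $A\in\L$ the operator $L_{\mu'}^*AL_{\beta\mu}$ lies in $\L$, and
\begin{equation}\label{eq: pull}
\la\pi(A)S_{\beta\mu}x_0,S_{\alpha\mu}x_0\ra=\la\pi(L_{\mu'}^*AL_{\beta\mu})x_0,S_{\alpha'}x_0\ra.
\end{equation}
This holds for $A=L_\lambda$ by the factorisation property, and in general by weak$^*$ continuity.

Let $\L^{(N)}$ be the weak$^*$-closed span of $\{L_\lambda:|\lambda|\geq N\}$. The contraction $A\mapsto L_{\mu'}^*AL_{\beta\mu}$ maps $\L^{(N)}$ into itself. The unit balls of the spaces $\L^{(N)}$ are weak$^*$ compact and decrease to $\{0\}$. Hence we can choose $N\geq\max_{\lambda\in E}|\lambda|$ such that
\[
|\la\pi(B)x_0,S_{\gamma}x_0\ra|\leq\delta\|B\|\qquad(B\in\L^{(N)},\ \gamma\in E).
\]
By \eqref{eq: pull}, \emph{for every} $\mu$ the vector $x=S_\mu x_0$ satisfies
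\begin{equation}\label{eq: tail}
|\la\pi(A-V_NA)S_\beta x,S_\alpha x\ra|\leq4\delta\|A\|\qquad(A\in\L,\ \alpha,\beta\in G).
\end{equation}

Finally we choose $\mu$. By Lemma \ref{lem: paths}(i) and \eqref{eq: separate}, there is $\mu$ such that $S_{\alpha\mu}^*S_{\nu\mu}=0$ whenever $\alpha\in G$, $\nu\notin E$ and $|\nu|\leq3N$. With $x=S_\mu x_0$ we obtain
\[
\la\pi(V_NA)S_\beta x,S_\alpha x\ra=\sum_{\lambda:\ \lambda\beta\in E}a_\lambda\la S_{\lambda\beta}x,S_\alpha x\ra.
\]
By \eqref{eq: gram} for $x$, this is within $|E|\delta\|A\|$ of $\sum_{\lambda\beta=\alpha}a_\lambda=\la A\xi_\beta,\xi_\alpha\ra$. Adding \eqref{eq: tail} completes the proof.
\end{proof}

\begin{thm}\label{thm: ac analytic}
Let $S$ be absolutely continuous on $\H\neq0$. If $\Lambda$ is aperiodic, then the weak$^*$-closed algebra generated by $S$ is analytic. If we assume only that $n_i\geq2$ for all $i$, then it is analytic if and only if $S$ is rigid.
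\end{thm}

\begin{proof}
Analyticity implies rigidity by definition. So assume (a) or (b) of Lemma \ref{lem: approx}. Let $A\in M_q(\L)$, and let $\zeta,\eta\in\ell^2(\Lambda)^q$ be supported in a finite set $G$. Take $x$ from the lemma and define $W\xi_\beta=S_\beta x$ for $\beta\in G$. As $\ep\to0$ we have
\[
\la\pi(A)W\zeta,W\eta\ra\to\la A\zeta,\eta\ra,\qquad\|W\zeta\|\to\|\zeta\|,\qquad\|W\eta\|\to\|\eta\|.
\]
Hence $\|\pi(A)\|\geq\|A\|$. By the Krein--\v{S}mulian theorem, a weak$^*$ continuous isometry has weak$^*$-closed range and is a weak$^*$ homeomorphism onto it.
\end{proof}

To pass to the weak operator closure we use a standard factorisation argument from the theory of dual algebras \cite{BFP}.

\begin{prop}\label{prop: wot}
Let $\Lambda$ be aperiodic and let $S$ be absolutely continuous. Suppose that $\H$ contains an infinite sequence of pairwise orthogonal, nonzero, invariant subspaces. Then the \wot-closed algebra generated by $S$ is analytic. The hypothesis holds if $S$ has a wandering vector, or if $S$ is not a finite direct sum of irreducible representations.
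\end{prop}

\begin{proof}
Call the subspaces $\K_1,\K_2,\dots$, and let $\psi$ be a weak$^*$ continuous functional on $\L$. It is a norm limit of finite sums $\sum_i\la\,\cdot\,\zeta_i,\eta_i\ra$, where the vectors are finitely supported and $\sum_i\|\zeta_i\|^2=\sum_i\|\eta_i\|^2\leq\frac32\|\psi\|$. Apply Lemma \ref{lem: approx} in a different subspace $\K_s$ for each $i$. This gives vectors $x_1,y_1$ in the sum of finitely many $\K_s$ with
\[
\|x_1\|^2,\|y_1\|^2\leq2\|\psi\|\qquad\text{and}\qquad\|\psi-\la\pi(\cdot)x_1,y_1\ra\|\leq\tfrac12\|\psi\|.
\]
Repeat this with the remainder, always using new subspaces. The cross terms vanish by orthogonality and invariance. Summing, we get $\psi=\la\pi(\cdot)x,y\ra$ with $\|x\|\|y\|\leq4\|\psi\|$.

Let $X$ be in the \wot-closure of $\pi(\L)$. Every finite linear relation among vector functionals on $\pi(\L)$ is also satisfied at $X$. Thus $\psi\mapsto\la Xx,y\ra$ is a well-defined bounded linear functional on the predual of $\L$. It is given by some $A\in\L$, and then $X=\pi(A)$. So $\pi(\L)$ is \wot-closed, and Theorem \ref{thm: ac analytic} applies.

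A wandering vector generates a copy of $\ell^2(\Lambda)$. If $e\neq f$ are edges of the same colour, the invariant subspaces $\ell^2(\Lambda fe^s)$, $s\geq0$, are pairwise orthogonal. If $S$ is not a finite direct sum of irreducible representations, then $\fM'$ is infinite dimensional, and so contains an infinite sequence of pairwise orthogonal nonzero projections.
\end{proof}

\section{The Structure Theorems}\label{sec: structure}
\noindent In this section $S$ is an arbitrary isometric representation of a single vertex $k$-graph, and $\tau$ is either of the two topologies. The projections that we construct may depend on $\tau$.

\subsection{A lower-triangular $2^k\times2^k$ decomposition}
For $I\subseteq\bk$, let $\fS_I=\fS(\bN^I)$ and let $\fM_I$ be the von Neumann algebra generated by $\fS_I$. For $p\in\bN^I$ put
\[
\fJ^I_p=\fS(p+\bN^I),\qquad\fK_I=\bigcap_{p\in\bN^I}\fJ^I_p.
\]
We omit the superscript when $I=\bk$. The following properties hold for the spanning elements $S_\lambda$, and hence in general:
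\begin{equation}\label{eq: ideals}
\fJ^I_p\,\fJ^J_q\subseteq\fJ^{I\cup J}_{p+q},\qquad S_\mu^*\,\fJ^I_{p+d(\mu)}\subseteq\fJ^I_p\quad(\mu\in\Lambda_I),
\end{equation}
and
\begin{equation}\label{eq: expand}
X=\sum_{\mu\in\Lambda^p}S_\mu(S_\mu^*X)\qquad(X\in\fJ^I_p).
\end{equation}
In particular, $\fK_I$ is invariant under left multiplication by $S_\mu$ and $S_\mu^*$ for $\mu\in\Lambda_I$. So it is a weak$^*$-closed left ideal of $\fM_I$.

\begin{defn}
The \emph{structure projection} for $I$ is the projection $P_I\in\fK_I$ with $\fK_I=\fM_IP_I$. We write $P=P_\bk$. Note that $P_\emptyset=1$.
\end{defn}

For $k=1$ this is the construction of \cite{DKP}. For $k=2$ and a single colour, part (i) of the next lemma was proved by Fuller \cite{Ful2} using wandering vectors; see also \cite[Section 4]{FY}. Let $\fN_I$ denote the $\tau$-closed algebra generated by $\fS$ and $\fM_I$.

\begin{lem}\label{lem: projections}
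For all $I,J\subseteq\bk$ the following hold.
\begin{enumerate}
\item[(i)] $P_I^\perp\H$ is invariant for $\fS$.
\item[(ii)] $P_IP_J=P_JP_I\leq P_{I\cup J}$.
\item[(iii)] $\fS P_I=\fN_IP_I$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\nu\in\Lambda^q$ for any $q\in\bN^k$. By \eqref{eq: basic}, $P_IS_\nu=\sum_{\mu\in\Lambda^q}S_\mu X_\mu$ with $X_\mu=S_\mu^*P_IS_\nu\in\fK_I$. As $X_\mu=X_\mu P_I$, we get $P_IS_\nu P_I^\perp=0$.

(ii) Since $P_J$ is a self-adjoint element of $\fS$, it commutes with $P_I$ by (i). By \eqref{eq: ideals}, the projection $P_IP_J$ lies in $\fK_{I\cup J}$, so it is dominated by $P_{I\cup J}$.

(iii) Let $\nu\in\Lambda_I$ and $X\in\fS$. By \eqref{eq: expand} and \eqref{eq: basic},
\[
S_\nu^*XP_I=\sum_{\mu\in\Lambda^{d(\nu)}}(S_\nu^*XS_\mu)(S_\mu^*P_I)\in\fS\fK_I\subseteq\fS P_I.
\]
Thus the $\tau$-closed space $\fS P_I$ is a left $\fN_I$-module, and it contains $P_I$.
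\end{proof}

We now define
\[
R_I=P_I\prod_{J\not\subseteq I}P_J^\perp\qquad(I\subseteq\bk),\qquad Q=R_\emptyset=\prod_{J\neq\emptyset}P_J^\perp.
\]
Note that $R_\bk=P$.

\begin{lem}\label{lem: triangular}
The $R_I$ are pairwise orthogonal projections in $\fS$ with sum $1$. Moreover $R_I\fS R_J=0$ unless $I\subseteq J$, and $\fS R_I=\fN_IR_I$.
\end{lem}

\begin{proof}
Let $\chi$ be a character of the commutative algebra generated by the $P_I$. The family $\{J:\chi(P_J)=1\}$ contains $\emptyset$ and is closed under unions, by Lemma \ref{lem: projections}(ii). We have $\chi(R_I)=1$ precisely when $I$ is its largest member. This proves the first assertion. If $I\not\subseteq J$, then $R_I\leq P_I$ and $R_J\leq P_I^\perp$, so $R_I\fS R_J=0$ by Lemma \ref{lem: projections}(i). The last assertion follows from Lemma \ref{lem: projections}(iii).
\end{proof}

In particular, compression to $R_I\H$ is multiplicative on $\fS$.

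\subsection{The Hardy algebra entries}
Fix a colour $j$, and put $I=\bk\setminus\{j\}$ and $R=R_I$. If $j\in J$ then $P_IP_J\leq P$, so $R=P_IP^\perp$. Lemma \ref{lem: projections}(i) then gives
\[
RXR=P_IXP^\perp\qquad(X\in\fS).
\]
The von Neumann algebra $N=P_I\fM_IP_I$ is contained in $\fS$, so it commutes with $P$. Hence $M=NR$ is a von Neumann algebra on $R\H$. Define
\[
t_v=RS_vR\quad(v\in\Lambda_{\{j\}}),\qquad F_l=\sum_{v\in\Lambda^{le_j}}t_vM\quad(l\geq0).
\]
Thus $F_0=M$. The operators $t_v$ need not be isometries, but their inner products lie in $M$.

\begin{lem}\label{lem: correspondence}
Each $F_l$ is a $\tau$-closed $M$-bimodule, and
\[
F_lF_{l'}\subseteq F_{l+l'},\qquad F_l^*F_{l+l'}\subseteq F_{l'},\qquad X=\sum_{v\in\Lambda^{le_j}}t_vt_v^*X\quad(X\in F_{l+l'}).
\]
So $F=F_1$ is a finitely generated $W^*$-correspondence over $M$ with inner product $X^*Y$, and multiplication identifies $F^{\otimes l}$ with $F_l$. The algebra $R\fS R$ is the $\tau$-closed span of $\bigcup_lF_l$.
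\end{lem}

\begin{proof}
For $a\in N$ and $v,w\in\Lambda^{le_j}$, put $a_{vw}=S_v^*aS_w$. Both $a$ and $a^*$ lie in $\fK_I$. By \eqref{eq: basic}, both $a_{vw}$ and its adjoint lie in $\fK_I=\fM_IP_I$, so $a_{vw}\in N$. Compressing the identity $aS_w=\sum_vS_va_{vw}$ gives
\begin{equation}\label{eq: left action}
(aR)t_w=\sum_{v\in\Lambda^{le_j}}t_v(a_{vw}R).
\end{equation}
Thus $MF_l\subseteq F_l$. Also
\[
t_v^*t_w=P^\perp S_v^*P_IS_wP^\perp=(P_I)_{vw}R\in M,
\]
and \eqref{eq: left action} with $a=P_I$ reads $t_w=\sum_vt_vt_v^*t_w$. Since $t_{vw}=t_vt_w$ for all $v,w\in\Lambda_{\{j\}}$, the three displayed properties follow. They show that $F_l$ is the set of operators $X$ on $R\H$ with $X=\sum_vt_vt_v^*X$ and $t_v^*X\in M$ for all $v\in\Lambda^{le_j}$. Hence $F_l$ is $\tau$-closed, and it is self-dual because the $t_v$ form a finite frame.

Clearly $F_l\subseteq R\fS R$. Conversely, each $\lambda$ factors as $vu$ with $v\in\Lambda_{\{j\}}$ and $u\in\Lambda_I$, and then $RS_\lambda R=t_v(P_IS_uP_I)R\in t_vM$.
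\end{proof}

The proof of the next result follows the plan of \cite{DKP}. For the weak$^*$ closure it is closely related to the structure theorem of Muhly and Solel \cite[Theorem 7.8]{MSac}. We give a direct argument which covers both topologies.

\begin{prop}\label{prop: hardy}
The algebra $R\fS R$ is completely isometrically isomorphic and weak$^*$ homeomorphic to $H^\infty(F)$, by a map taking each element of $F_l$ to its creation operator.
\end{prop}

\begin{proof}
Write $\fB=R\fS R$, and let $\fB_l$ be the $\tau$-closed span of $\bigcup_{l'\geq l}F_{l'}$. These are ideals of $\fB$ with $\fB_l\fB_{l'}\subseteq\fB_{l+l'}$. By Lemma \ref{lem: correspondence}, $\fB_l=\sum_{v\in\Lambda^{le_j}}t_v\fB$, which is contained in $\fJ_{le_j}$.

Suppose that $X\in\bigcap_l\fB_l$. Then $X=P_IX\in\fJ^I_p\fJ_{le_j}\subseteq\fJ_{p+le_j}$ for all $p\in\bN^I$ and all $l$. So $X\in\fM P$, and $X=XR=0$. Hence
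\begin{equation}\label{eq: zero}
\bigcap_l\fB_l=0.
\end{equation}
The weak$^*$-closed ideal $M\cap\fB_1$ of $M$ is generated by a projection $z$. Since $z=z^l\in\fB_l$ for all $l$, we conclude that $M\cap\fB_1=0$.

Next we show that $\fB=M+\fB_1$. Let $\X$ be $(R\H)^{(\infty)}$ if $\tau$ is the weak$^*$ topology, and the set of finitely supported sequences in this space if $\tau$ is the \wot. By the Hahn--Banach theorem, $X\in\fB_1$ if and only if $Xx\in[\fB_1x]$ for all $x\in\X$. For $x\in\X$ put
\[
\W_x=[\fB x]\ominus[\fB_1x].
\]
This subspace reduces $M$, and the compression $\rho_x$ of $\fB$ to it is a $\tau$-continuous homomorphism which annihilates $\fB_1$. If $\rho_x(X)=0$ then $Xx\in[\fB_1x]$. Therefore $\rho=\bigoplus_x\rho_x$, acting on $\W=\bigoplus_x\W_x$, has kernel $\fB_1$. In particular it is a faithful normal $*$-representation of $M$.

An operator which intertwines $\rho_x$ and $\rho_{x'}$ on $M$ also intertwines them on $\fB_1$, and so on $\fB$ by $\tau$-continuity. Applying this to the matrix entries of elements of $\rho(M)'$, we find that $\rho(\fB)\subseteq\rho(M)''=\rho(M)$. Thus $\fB=M+\fB_1$, and so $\fB_l=F_l+\fB_{l+1}$. By induction, for each $X\in\fB$ there are $X_l\in F_l$ such that
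\begin{equation}\label{eq: fourier}
X-\sum_{l<L}X_l\in\fB_L\qquad\text{for all }L.
\end{equation}

For $l'>l$ we have $F_l^*F_{l'}\subseteq\fB_1$. So the spaces $\G_l=\bigoplus_x[F_l\W_x]$ are pairwise orthogonal, and $Y\otimes h\mapsto Yh$ identifies $F^{\otimes l}\otimes_\rho\W$ with $\G_l$. Their sum $\G$ is invariant for the ampliation of $\fB$. Let $\Pi$ be the restriction of this ampliation to $\G$. It is a weak$^*$ continuous, completely contractive homomorphism, and it takes elements of $F_l$ to their creation operators. By $\tau$-continuity on each summand, $\Pi(\fB_L)$ maps $\G_i$ into $\bigoplus_{l\geq i+L}\G_l$.

It now follows from \eqref{eq: fourier} that $\Pi(X)$ is lower triangular, with $l$-th subdiagonal $\Pi(X_l)$. Taking Ces\`aro means shows that $\Pi(X)\in H^\infty(F)$. If $\Pi(X)=0$, then $\rho(X_l^*X_l)=0$, so every $X_l=0$, and $X=0$ by \eqref{eq: zero}.

Finally, let $A$ be a matrix over $H^\infty(F)$. By (H1), its Ces\`aro means have the form $\Pi(Y_N)$, where $Y_N$ is a matrix over the span of the $F_l$. The inclusions of $M$ and $F$ in $B(R\H)$ form an isometric covariant representation. So (H2) gives $\|Y_N\|\leq\|\Pi(Y_N)\|\leq\|A\|$. A weak$^*$ cluster point $X$ of $(Y_N)$ satisfies $\Pi(X)=A$ and $\|X\|\leq\|A\|$. Thus $\Pi$ is a weak$^*$ continuous complete isometry onto $H^\infty(F)$, and hence a weak$^*$ homeomorphism.
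\end{proof}

\subsection{The last entry}
The following result is of F. and M. Riesz type. Its commutative model is the decomposition of measures on the torus used for pairs of commuting contractions in \cite{BDO}.

\begin{prop}\label{prop: riesz}
If $S$ is completely contractive, then its restriction to $Q\H$ is absolutely continuous.
\end{prop}

\begin{proof}
Call a sequence of polynomials \emph{null} if it is bounded in $\L$ and each of its Fourier coefficients tends to $0$. We prove the following by induction on $|I|$: if $(A_s)$ is null and supported in $\Lambda_I$, then
\begin{equation}\label{eq: henkin}
\la\pi(A_s)x,y\ra\to0\qquad(x\in Q\H,\ y\in\H).
\end{equation}
The case $I=\emptyset$ is trivial. Let $I\neq\emptyset$, assume that $\|A_s\|\leq1$, and fix $x$ and $y$. Put $p_N=N\sum_{i\in I}e_i$ and
\[
\ep_N=\sup\{|\la Xx,y\ra|:X\in\fJ^I_{p_N},\ \|X\|\leq1\}.
\]
The unit balls of the spaces $\fJ^I_{p_N}$ are weak$^*$ compact and decrease to that of $\fM_IP_I$. Since $P_Ix=0$, we have $\ep_N\to0$.

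For fixed $N$, a telescoping sum gives
\[
A_s=\prod_{i\in I}(1-V_N^{(i)})A_s+\sum_{i\in I}B_{s,i},\qquad B_{s,i}=V_N^{(i)}\prod_{i'\in I,\ i'<i}(1-V_N^{(i')})A_s.
\]
The first term has norm at most $4^k$, and $\pi$ maps it into $\fJ^I_{p_N}$. So it contributes at most $4^k\ep_N$ to \eqref{eq: henkin}.

Each sequence $(B_{s,i})_s$ is null and involves only words with $d_i(\lambda)<2N$. Its part with $d_i(\lambda)=r$ is obtained by averaging over the gauge action, so it is again null. This part can be written as $\sum_{\mu\in\Lambda^{re_i}}L_\mu C_{s,\mu}$, where $C_{s,\mu}$ is obtained from it by left multiplication by $L_\mu^*$. Thus $(C_{s,\mu})_s$ is null and supported in $\Lambda_{I\setminus\{i\}}$. By induction,
\[
\la\pi(L_\mu C_{s,\mu})x,y\ra=\la\pi(C_{s,\mu})x,S_\mu^*y\ra\to0.
\]
Only finitely many $i$, $r$ and $\mu$ occur. Hence $\limsup_s|\la\pi(A_s)x,y\ra|\leq4^k\ep_N$ for all $N$, which proves \eqref{eq: henkin}.

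Let $A\in\L$. Whenever $N_s,N_s'\to\infty$, the sequence $\Sigma_{N_s}(A)-\Sigma_{N_s'}(A)$ is null. So the limit
\[
\tilde\pi(A)=\text{\wot-}\lim_N\pi(\Sigma_N(A))|_{Q\H}
\]
exists. It defines a complete contraction which agrees with $\pi(\cdot)|_{Q\H}$ on polynomials.

Suppose that $A_s\to0$ weak$^*$ in the unit ball of $\L$, and let $x,y\in Q\H$. Choose $N_s$ so that $\la\pi(\Sigma_{N_s}(A_s))x,y\ra$ is within $1/s$ of $\la\tilde\pi(A_s)x,y\ra$. The sequence $\Sigma_{N_s}(A_s)$ is null, so $\la\tilde\pi(A_s)x,y\ra\to0$. The unit ball of $\L$ is weak$^*$ metrisable, so the Krein--\v{S}mulian theorem shows that $\tilde\pi$ is weak$^*$ continuous. It is multiplicative by the separate weak$^*$ continuity of products.
\end{proof}

We can now state the main theorem. By Lemma \ref{lem: cc}, the hypothesis of its second half covers all Cuntz-type representations, all rigid representations, and their restrictions to invariant subspaces.

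\begin{thm}[Structure Theorem]\label{thm: main}
Let $S$ be an isometric representation of a single vertex $k$-graph $\Lambda$ on $\H$. Let $\fS$ be the weak$^*$-closed or the \wot-closed algebra that it generates. Then the $R_I$, $I\subseteq\bk$, are pairwise orthogonal projections in $\fS$ with sum $1$, and the following hold.
\begin{enumerate}
\item[(i)] $R_I\fS R_J=0$ unless $I\subseteq J$.
\item[(ii)] $\fS R_I=\fN_IR_I$. In particular $\fS P=\fM P$. If $S$ is of Cuntz-type, this is the largest left ideal of $\fM$ contained in $\fS$.
\item[(iii)] If $|I|=k-1$, then $R_I\fS R_I$ is completely isometrically isomorphic and weak$^*$ homeomorphic to the Hardy algebra of a finitely generated $W^*$-correspondence over $R_I\fM_IR_I$.
\item[(iv)] $Q\H$ is invariant, and contains every invariant subspace on which $S$ generates an analytic algebra.
\end{enumerate}
Suppose in addition that $S$ is completely contractive and $Q\neq0$.
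\begin{enumerate}
\item[(v)] The restriction of $S$ to $Q\H$ is absolutely continuous.
\item[(vi)] Let $\fS$ be the weak$^*$ closure. If $\Lambda$ is aperiodic, then $\fS Q$ is analytic. If we assume only that all $n_i\geq2$, then $\fS Q$ is analytic if and only if $S|_{Q\H}$ is rigid.
\item[(vii)] Let $\fS$ be the \wot-closure and let $\Lambda$ be aperiodic. Then $\fS Q$ is the \wot-closure of a completely isometric and weak$^*$ homeomorphic copy of $\L_\Lambda$. It is analytic if $S$ has a wandering vector, or if $S|_{Q\H}$ is not a finite direct sum of irreducible representations.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma \ref{lem: triangular} gives (i) and the first two assertions of (ii). Suppose that $S$ is of Cuntz-type and $\fM X\subseteq\fS$. Then $X=\sum_{\mu\in\Lambda^p}S_\mu(S_\mu^*X)\in\fJ_p$ for all $p$, so $X\in\fM P$. Part (iii) is Proposition \ref{prop: hardy}.

For (iv), invariance follows from (i). Let $\K$ be an invariant subspace on which $S$ generates an analytic $\tau$-closed algebra $\fS_\K$, and let $i\in I$. By \eqref{eq: expand}, $P_I|_\K$ lies in $\sum_{\mu\in\Lambda^{re_i}}S_\mu\fS_\K$ for every $r$. The corresponding element of $\L$ has all of its Fourier coefficients equal to zero. Thus $P_I\K=0$ for all $I\neq\emptyset$, and $\K\subseteq Q\H$.

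Part (v) is Proposition \ref{prop: riesz}. Since $Q\in\fS$, the algebra $\fS Q$ is $\tau$-closed, and it is the one generated by $S|_{Q\H}$. So (vi) and (vii) follow from Theorem \ref{thm: ac analytic} and Proposition \ref{prop: wot}. Here we use that a wandering vector lies in $Q\H$, by (iv).
\end{proof}

For $k=1$, parts (i)--(iii) recover the decomposition of \cite{DKP}. In the weak$^*$ case, for a completely contractive representation of an aperiodic graph, Theorem \ref{thm: ac analytic} and parts (iv) and (v) show that $Q\H$ is the largest invariant subspace on which $S$ is absolutely continuous.

\subsection{The case of $2$-graphs}
When $k=2$, every entry is covered by Theorem \ref{thm: main}. We write $R_i$ and $\fN_i$ for $R_{\{i\}}$ and $\fN_{\{i\}}$, and $F^{(i)}$ for the correspondence in part (iii).

\begin{cor}\label{cor: rank two}
Let $\fS$ be the weak$^*$-closed algebra generated by a Cuntz-type or rigid representation of an aperiodic single vertex $2$-graph. With respect to $\H=P\H\oplus R_1\H\oplus R_2\H\oplus Q\H$, where some summands may be zero,
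\[
\fS\cong\begin{bmatrix}
P\fM P&0&0&0\\
R_1\fM P&H^\infty(F^{(1)})&0&0\\
R_2\fM P&0&H^\infty(F^{(2)})&0\\
Q\fM P&Q\fN_1R_1&Q\fN_2R_2&\L_\Lambda
\end{bmatrix}.
\]
The same holds for the \wot-closed algebra under either condition in Theorem \textup{\ref{thm: main}(vii)}. The zero entries and the first three columns have this form for every isometric representation of every single vertex $2$-graph, in both topologies.
\end{cor}

Let us compare this with \cite{FY}, taking $\tau$ to be the \wot\ and $S$ of Cuntz-type. The first structure projection of \cite{FY} is $\bigwedge_{a,b>0}P_{a,b}$, where $P_{a,b}$ is the structure projection of the free semigroup algebra generated by $\{S_\lambda:d(\lambda)=(a,b)\}$. Each $P_{a,b}$ lies in $\fJ_{(ra,rb)}$ for all $r$, so
\[
P\geq\bigvee_{a,b>0}P_{a,b}.
\]
By Theorem \ref{thm: main}(iv), the second structure projection of \cite{FY} is dominated by $Q$, with equality whenever $\fS Q$ is analytic. In that case the $(2,2)$-entry of \cite{FY} consists of the remaining part of the von Neumann corner together with the two Hardy algebras and the entries linking them to that corner.

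In examples we compute $P_I$ from the observation that
\begin{equation}\label{eq: test}
P_Ix\in\bigcap_{p\in\bN^I}[\fJ^I_px]\qquad(x\in\H).
\end{equation}

\begin{example}\label{ex: four}
Define $V_i\delta_s=\delta_{2s+i}$ on $\ell^2(\bN)$ for $i=0,1$, and let $E$ be the projection onto $\bC\delta_0$. Then $V_0^r\to E$ weak$^*$. The operators $V_i\otimes1$ and $1\otimes V_j$ give a Cuntz-type representation of $\Lambda=\bF_2^+\times\bF_2^+$. From this limit and \eqref{eq: test} we find that
\[
P_{\{1\}}=E\otimes1,\qquad P_{\{2\}}=1\otimes E,\qquad P=E\otimes E.
\]
The four diagonal entries are $\bC$, $\L_2$, $\L_2$ and $\L_\Lambda$.

Now let $U$ be the bilateral shift, and use $V_i\otimes1\otimes U$ and $1\otimes V_j\otimes U^*$ instead. The powers of $V_0\otimes V_0\otimes1$ show that $P\geq E\otimes E\otimes1$. Every word of degree $(2,1)$ has $U$ as its last tensor factor, so \eqref{eq: test}, applied to that free semigroup algebra, gives $P_{2,1}=0$. Thus the first column in \cite{FY} is zero here, while ours is not.
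\end{example}

For $k\geq3$, Theorem \ref{thm: main} does not classify the diagonal entries with $0<|I|<k-1$. Even for aperiodic graphs these include algebras of functions on singular curves.

\begin{example}
Let $\Gamma=(\bF_2^+)^3$ act on $\ell^2(\bN^3)$ by tensor products $V_\gamma$ of the isometries in Example \ref{ex: four}. Put $f(p)=(p_1+p_2,\,p_1+p_3,\,p_1)$ and
\[
\Lambda=\{(\gamma,p)\in\Gamma\times\bN^3:d(\gamma)=f(p)\},\qquad d(\gamma,p)=p.
\]
This $3$-graph has the same infinite paths as $\Gamma$, with $\sigma^p$ acting as $\sigma^{f(p)}$. It is aperiodic because $f$ is injective. Consider the Cuntz-type representation $S_{(\gamma,p)}=V_\gamma\otimes z^{2p_2+3p_3}$ on $\ell^2(\bN^3)\otimes L^2(\bT)$. As before, $P_{\{1\}}$ is the projection onto $\delta_{(0,0,0)}\otimes L^2(\bT)$, and $P_J=0$ when $J\not\subseteq\{1\}$. So $R_{\{1\}}\fS R_{\{1\}}$ is generated by $z^2$ and $z^3$, and equals $\{g\in H^\infty:g'(0)=0\}$.
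\end{example}

\section{Atomic Representations and Wandering Vectors}\label{sec: wandering}
\noindent An analytic free semigroup algebra on at least two generators acts on a space spanned by its wandering vectors \cite{Ken}. Fuller and Yang asked in \cite[Section 3]{FY} whether this extends to $2$-graphs. In \cite[Section 6]{FY} they also asked whether an atomic representation of type 1 of an aperiodic $2$-graph must have a wandering standard basis vector. (Type 1 refers to the classification in \cite{DPYatom}; it is the case with a finite dimensional cyclic coinvariant subspace.) One graph answers both questions.

Let $\Lambda$ be the monoid of affine maps $s\mapsto Ns+b$ of $\bN$, where $N=2^{p}3^{q}$ and $0\leq b<N$. We denote this map by $(N,b)$ and give it degree $(p,q)$. Division with remainder shows that $\Lambda$ is a single vertex $2$-graph with $n_1=2$ and $n_2=3$. A periodic $2$-graph with $n_1,n_2\geq2$ has $n_1^p=n_2^q$ for some $p,q>0$ \cite{DYper}, so $\Lambda$ is aperiodic. The formula
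\[
V_{(N,b)}\delta_s=\delta_{Ns+b}
\]
defines a Cuntz-type atomic representation on $\ell^2(\bN)$.

\begin{lem}\label{lem: no wandering}
Let $(U_t)_{t\in\bR}$ be a strongly continuous unitary group on a Hilbert space $\K$. Then the Cuntz-type representation $S_{(N,b)}=V_{(N,b)}\otimes U_{\log N}$ has no wandering vectors.
\end{lem}

\begin{proof}
Suppose that $x$ is wandering. Choose $x'=\sum_{s<C}\delta_s\otimes h_s$, with $C$ a positive integer, such that $\|x-x'\|\leq1/4$. The set $\{U_th_s:0\leq t\leq\log2,\ s<C\}$ is compact. So it lies within $1/(4\sqrt C)$ of a finite dimensional subspace $\K_0$.

Fix $r\geq1$, and let $\Omega$ be the set of $(N,b)\in\Lambda$ with $2^r\leq N<2^{r+1}$. For each $q$ with $3^q\leq2^r$, there is exactly one $p\geq0$ such that $2^p3^q$ is in this range. Hence $|\Omega|\geq2^rr\log_32$.

For $\lambda\in\Omega$, the unit vector $S_\lambda x$ lies within $1/2$ of the subspace
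\[
\mathcal E=[\delta_s:s<2^{r+1}C]\otimes U_{r\log2}\K_0.
\]
So its projection onto $\mathcal E$ has squared norm at least $3/4$. The vectors $S_\lambda x$ are orthonormal, and Bessel's inequality gives
\[
\tfrac34\,2^rr\log_32\leq\dim\mathcal E=2^{r+1}C\dim\K_0.
\]
This is false for large $r$.
\end{proof}

\begin{thm}\label{thm: no wandering}
The aperiodic $2$-graph $\Lambda$ has the following representations.
\begin{enumerate}
\item[(i)] An irreducible atomic representation of type 1 with no wandering vectors.
\item[(ii)] A Cuntz-type representation with no wandering vectors whose \wot-closed algebra is analytic.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The subspace $\bC\delta_0$ is cyclic and coinvariant for $V$, and $\delta_0$ is fixed by $V_{(2,0)}$ and $V_{(3,0)}$. The powers of $V_{(2,0)}$ converge weakly to the projection onto $\bC\delta_0$, so $V$ is irreducible. Apply Lemma \ref{lem: no wandering} with $\K=\bC$.

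(ii) Let $U_t$ be translation to the right by $t$ on $\K=L^2(\bR)$, and let $S$ be as in Lemma \ref{lem: no wandering}. The subspaces $\H_t=\ell^2(\bN)\otimes L^2[t,\infty)$ have dense union and zero intersection, and $S_{(N,b)}\H_t\subseteq\H_{t+\log N}$. By \eqref{eq: test}, $P_I=0$ for all $I\neq\emptyset$, so $Q=1$. The commutant $\fM'$ contains every $1\otimes U_t$, so $S$ is not a finite direct sum of irreducible representations. By Theorem \ref{thm: main}(vii), the \wot-closed algebra is analytic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFP} H. Bercovici, C. Foias and C. Pearcy, \emph{Dual algebras with applications to invariant subspaces and dilation theory}, CBMS Regional Conf. Ser. in Math. 56, Amer. Math. Soc., 1985.

\bibitem{BDO} E. Briem, A. M. Davie and B. K. {\O}ksendal, \emph{A functional calculus for pairs of commuting contractions}, J. London Math. Soc. (2) \textbf{7} (1974), 709--718.

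\bibitem{DDL} K. R. Davidson, A. Dor-On and B. Li, \emph{Structure of free semigroupoid algebras}, J. Funct. Anal. \textbf{277} (2019), 3283--3350.

\bibitem{DKP} K. R. Davidson, E. Katsoulis and D. R. Pitts, \emph{The structure of free semigroup algebras}, J. Reine Angew. Math. \textbf{533} (2001), 99--125.

\bibitem{DLP} K. R. Davidson, J. Li and D. R. Pitts, \emph{Absolutely continuous representations and a Kaplansky density theorem for free semigroup algebras}, J. Funct. Anal. \textbf{224} (2005), 160--191.

\bibitem{DPYatom} K. R. Davidson, S. C. Power and D. Yang, \emph{Atomic representations of rank 2 graph algebras}, J. Funct. Anal. \textbf{255} (2008), 819--853.

\bibitem{DPYdiln} K. R. Davidson, S. C. Power and D. Yang, \emph{Dilation theory for rank 2 graph algebras}, J. Operator Theory \textbf{63} (2010), 245--270.

\bibitem{DYac} K. R. Davidson and D. Yang, \emph{A note on absolute continuity in free semigroup algebras}, Houston J. Math. \textbf{34} (2008), 283--288.

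\bibitem{DYper} K. R. Davidson and D. Yang, \emph{Periodicity in rank 2 graph algebras}, Canad. J. Math. \textbf{61} (2009), 1239--1261.

\bibitem{Ful} A. H. Fuller, \emph{Finitely correlated representations of product systems of $C^*$-correspondences over $\bN^k$}, J. Funct. Anal. \textbf{260} (2011), 574--611.

\bibitem{Ful2} A. H. Fuller, \emph{S{\l}oci\'nski--Wold decompositions for row-isometries}, arXiv:2203.03504.

\bibitem{FY} A. H. Fuller and D. Yang, \emph{Nonself-adjoint $2$-graph algebras}, Trans. Amer. Math. Soc. \textbf{367} (2015), 6199--6224.

\bibitem{Ken} M. Kennedy, \emph{Wandering vectors and the reflexivity of free semigroup algebras}, J. Reine Angew. Math. \textbf{653} (2011), 47--73.

\bibitem{Ken2} M. Kennedy, \emph{The structure of an isometric tuple}, Proc. Lond. Math. Soc. (3) \textbf{106} (2013), 1157--1177.

\bibitem{KriPow} D. W. Kribs and S. C. Power, \emph{The analytic algebras of higher rank graphs}, Math. Proc. R. Ir. Acad. \textbf{106A} (2006), 199--218.

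\bibitem{KumPas} A. Kumjian and D. Pask, \emph{Higher rank graph $C^*$-algebras}, New York J. Math. \textbf{6} (2000), 1--20.

\bibitem{MStensor} P. S. Muhly and B. Solel, \emph{Tensor algebras over $C^*$-correspondences: representations, dilations, and $C^*$-envelopes}, J. Funct. Anal. \textbf{158} (1998), 389--457.

\bibitem{MSHardy} P. S. Muhly and B. Solel, \emph{Hardy algebras, $W^*$-correspondences and interpolation theory}, Math. Ann. \textbf{330} (2004), 353--415.

\bibitem{MSac} P. S. Muhly and B. Solel, \emph{Representations of Hardy algebras: absolute continuity, intertwiners, and superharmonic operators}, Integral Equations Operator Theory \textbf{70} (2011), 151--203.

\end{thebibliography}

\end{document}
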